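\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of multiplicity one]{A short proof of multiplicity one for $\GL_n$ and $\SL_n$ \\ over discrete valuation rings}
\author{Claude}
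\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO_\ell$ be the quotient of length $\ell$ of the valuation ring of a non-archimedean local field. Patel and Singla proved that the Gelfand--Graev representations of $\GL_n(\cO_\ell)$ and $\SL_n(\cO_\ell)$ are multiplicity free, and described their constituents, by means of the construction of all regular representations. We give a short proof of both results in which no representation is constructed. Multiplicity one follows from Gelfand's trick, because every double coset supporting an intertwining function contains a polynomial in a Hessenberg matrix. The constituents are found from a single trace computation. The dimension formula for regular representations follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be the valuation ring of a non-archimedean local field, with uniformizer $\varpi$ and residue field $\kk$ of order $q$ and characteristic $p$. Put $\cO_\ell=\cO/(\varpi^\ell)$ for $\ell\geq1$. Let $\G$ be $\GL_n$ or $\SL_n$ with $n\geq 2$, and let $\bU$ be its upper unitriangular subgroup. We write $G=\G(\cO_\ell)$ and $U=\bU(\cO_\ell)$.

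Fix an additive character $\varphi$ of $\cO_\ell$ that is \emph{primitive}, that is, non-trivial on $\varpi^{\ell-1}\cO_\ell$. The primitive characters are then the maps $t\mapsto\varphi(at)$ with $a\in\cO_\ell^\times$, and the \emph{non-degenerate} characters of $U$ are those of the form
\begin{equation}\label{eq:theta}
\theta(u)=\varphi(a_1u_{12}+a_2u_{23}+\cdots+a_{n-1}u_{n-1,n}),\qquad a_i\in\cO_\ell^\times.
\end{equation}
We write $\theta_a$ for $\theta$ when $(a_1,\ldots,a_{n-1})=(a,1,\ldots,1)$. The irreducible constituents of $\Ind_U^G(\theta)$ are said to admit a \emph{$\theta$-Whittaker model}.

The uniqueness of such models goes back to Gelfand--Graev \cite{GG} and Steinberg \cite{St} over finite fields, and to Gelfand--Kazhdan \cite{GK} and Shalika \cite{Sh} over local fields. For $\GL_n(\cO_\ell)$, Hill \cite[Proposition~5.7]{Hill} established it for even $\ell$ and obtained partial results for odd $\ell$. The general case is the following theorem of Patel and Singla \cite[Theorem~1.1]{PS}.

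\begin{theorem}\label{thm:uniqueness}
Let $\G$ be $\GL_n$ or $\SL_n$, with $p$, $n$ and $\ell$ arbitrary. If $\theta$ is non-degenerate, then $\Ind_U^G(\theta)$ is multiplicity free.
\end{theorem}

We prove this in Section~\ref{sec:uniqueness}. To describe the constituents, suppose that $\ell\geq2$, and that $p\nmid n$ if $\G=\SL_n$. Let $\fg$ be $M_n$ or $\mathfrak{sl}_n$ according as $\G$ is $\GL_n$ or $\SL_n$. Let $\K^i$ be the subgroup of $G$ of matrices congruent to $I$ modulo $\varpi^i$, and put $m=\lfloor\ell/2\rfloor$. For $1\leq r\leq m$ the group $\K^{\ell-r}$ is abelian, and its characters are (see Section~\ref{sec:existence})
\[
\varphi_x(I+\varpi^{\ell-r}y)=\varphi\big(\varpi^{\ell-r}\tr(xy)\big),\qquad x,y\in\fg(\cO_r).
\]
A matrix over $\kk$ is \emph{regular} if it has a cyclic vector, or equivalently if it is similar to a companion matrix.

\begin{definition}[Regular and $a$-regular representations]
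Let $\pi$ be an irreducible representation of $G$. It is \emph{regular} if $\pi|_{\K^{\ell-1}}$ contains $\varphi_x$ for a regular $x\in\fg(\kk)$. For $a\in\cO_\ell^\times$, it is \emph{$a$-regular} if $\pi|_{\K^{\ell-m}}$ contains $\varphi_x$ for some $x\in\fg(\cO_m)$ whose first $n-1$ columns are $ae_2,e_3,\ldots,e_n$. Here $e_1,\ldots,e_n$ is the standard basis.
\end{definition}

\begin{theorem}\label{thm:existence}
Let $\ell\geq2$, and let $\G$ be $\GL_n$, or $\SL_n$ with $p\nmid n$. The following hold for an irreducible representation $\pi$ of $G$.
\begin{enumerate}
\item It is regular if and only if it admits a $\theta$-Whittaker model for some non-degenerate $\theta$. For $\G=\GL_n$, it then admits one for every non-degenerate $\theta$.
\item For $a\in\cO_\ell^\times$, it is $a$-regular if and only if it admits a $\theta_a$-Whittaker model.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:existence} and is independent of Theorem~\ref{thm:uniqueness}. Together, the two theorems contain Theorems~1.1, 1.3 and~4.2 and Corollary~1.4 of \cite{PS}. For $\SL_n$, Theorem~\ref{thm:existence} is proved there under the further hypothesis $p\neq2$, which we do not need.

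To our knowledge, the only earlier proof for all $n$ and $\ell$ is that of \cite{PS}, which extends Hill's method. It starts from the construction of the regular representations by Krakovski--Onn--Singla \cite{KOS} and Stasinski--Stevens \cite{SS}. It finds a Whittaker vector in each $a$-regular representation, and then checks that the dimensions add up to $[G:U]$. Even and odd $\ell$ are treated separately, and the odd case rests on Heisenberg lifts and their extension to inertia groups. Gelfand's trick is set aside in \cite{PS} because no description of $U\backslash G/U$ is available in general (compare \cite{OPV}).

Our main observation is that the trick needs no such description. Write $U=I+\fn$, so that $\theta$ becomes an \emph{additive} character of $\fn$. If $g$ intertwines $\theta$, then duality for finite abelian groups produces two Hessenberg matrices that are conjugate by $g$. It follows that $gU$ contains a polynomial in a Hessenberg matrix, and on such a polynomial the usual anti-involution acts as conjugation by an element of $U$. For Theorem~\ref{thm:existence}, we show that the character of $U$ on the $\theta$-eigenspace of $U\cap\K^{\ell-1}$ vanishes outside that subgroup. Neither argument depends on the parity of $\ell$ or of $p$.

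The ingredients are classical. The anti-involution is the one used over fields \cite{GG,GK}. Lemma~\ref{lem:hessenberg} is the elementary type $A$ case of Kostant's slice theorem \cite{Ko}, and parts of it also appear in \cite{Hill} and \cite[Section~2]{PS}. Expressing intertwining as the intersection of two cosets in a matrix algebra is a device of Howe \cite{Ho}, used systematically by Bushnell and Kutzko \cite{BK}. Detecting Whittaker models on congruence subgroups is in the spirit of Rodier \cite{Ro}, and the commutator argument that makes our traces vanish is the familiar one for Heisenberg groups. The reduction from $\SL_n$ to $\GL_n$ in Theorem~\ref{thm:uniqueness} is taken from \cite{PS}.

The dimensions of the regular representations are an input in \cite{PS}. Here they are a consequence, as we show in Section~\ref{sec:consequences}.

\begin{corollary}\label{cor:consequences}
Let $\ell$ and $\G$ be as in Theorem~\ref{thm:existence}, and let $\pi$ be a regular representation of $G$ containing $\varphi_x$, where $x\in\fg(\kk)$.
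\begin{enumerate}
\item We have $\dim\pi=q^{\binom n2(\ell-2)}\,[\G(\kk):C_{\G(\kk)}(x)]$.
\item If $\G=\GL_n$, then $\pi|_{\SL_n(\cO_\ell)}$ is multiplicity free.
\end{enumerate}
\end{corollary}

Part (1) recovers the degrees computed in \cite{KOS} for odd $p$, and part (2) is \cite[Theorem~1.5]{PS}.

\subsection{Notations}
We write $\fb$ and $\fn$ for the upper triangular and the strictly upper triangular matrices, $E_{ij}$ for the matrix units, and $[x,y]=xy-yx$. A bar denotes reduction modulo $\varpi$. Other reductions are left implicit. Companion matrices have first $n-1$ columns $e_2,\ldots,e_n$.

For $1\leq r\leq\ell$, multiplication by $\varpi^{\ell-r}$ identifies $\cO_r$ with the ideal $\varpi^{\ell-r}\cO_\ell$. Define a conjugation invariant pairing on $M_n(\cO_r)$ by
\[
\langle x,y\rangle_r=\varphi\big(\varpi^{\ell-r}\tr(xy)\big).
\]
The kernel of $\varphi$ contains no non-zero ideal, so $\langle x,tE_{ij}\rangle_r=1$ for all $t\in\cO_r$ if and only if $x_{ji}=0$. Hence the pairing identifies $M_n(\cO_r)$ with its character group, and
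\begin{equation}\label{eq:perp}
\fn(\cO_r)^\perp=\fb(\cO_r),\qquad (A\cap B)^\perp=A^\perp+B^\perp .
\end{equation}
The second identity holds for all additive subgroups $A$ and $B$, by duality for finite abelian groups.

\section{Hessenberg elements of $M_n(\cO_r)$}

Let $\theta$ be as in \eqref{eq:theta}, and let $1\leq r\leq\ell$. We attach to $\theta$ the data
\[
f=\sum_{i=1}^{n-1}a_iE_{i+1,i},\qquad d=\diag(1,a_1,a_1a_2,\ldots,a_1\cdots a_{n-1}),\qquad S_r=f+\fb(\cO_r).
\]
Thus $S_r$ is the set of Hessenberg matrices over $\cO_r$ with subdiagonal $a_1,\ldots,a_{n-1}$, and
\begin{equation}\label{eq:additive}
\theta(I+z)=\langle f,z\rangle_\ell\qquad\text{for all }z\in\fn(\cO_\ell).
\end{equation}

\begin{lemma}\label{lem:hessenberg}
Every $x\in S_r$ has the following properties.
\begin{enumerate}
\item The vectors $e_1,xe_1,\ldots,x^{n-1}e_1$ form a basis of $\cO_r^n$.
\item A matrix $z$ commuting with $x$ is a polynomial in $x$. If moreover $z\in\fn(\cO_r)$, then $z=0$.
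\item Every $y\in S_r$ with the same characteristic polynomial as $x$ is $\bU(\cO_r)$-conjugate to $x$. One such $y$ agrees with $f$ outside the last column.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $b_x$ with columns $e_1,xe_1,\ldots,x^{n-1}e_1$ is upper triangular with diagonal part $d$. This gives (1).

By (1), a matrix $z$ commuting with $x$ is determined by $ze_1$, and $ze_1=P(x)e_1$ for some polynomial $P$. Hence $z=P(x)$. If $z\in\fn(\cO_r)$, then $ze_1=0$ and so $z=0$.

By the Cayley--Hamilton theorem, $b_x^{-1}xb_x$ is the companion matrix $c$ of the characteristic polynomial of $x$. Hence $b_yb_x^{-1}$, which lies in $\bU(\cO_r)$, conjugates $x$ to $y$. For the last assertion take $y=dcd^{-1}$.
\end{proof}

\section{Uniqueness of Whittaker models}\label{sec:uniqueness}

In this section all matrices have entries in $\cO_\ell$.

\subsection{Proof of Theorem~\ref{thm:uniqueness}}
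By induction in stages, a repeated constituent of $\Ind_U^{\SL_n(\cO_\ell)}(\theta)$ would give a repeated constituent of $\Ind_U^{\GL_n(\cO_\ell)}(\theta)$. So we may take $\G=\GL_n$. After conjugating $\theta$ by a diagonal matrix, we may also assume that every $a_i$ is $1$.

By Mackey's theorem, the endomorphism algebra of $\Ind_U^G(\theta)$ is the convolution algebra
\[
\mathcal H=\{F:G\to\C\mid F(ugv)=\theta(u)F(g)\theta(v)\text{ for all }u,v\in U,\ g\in G\},
\]
and we must show that $\mathcal H$ is commutative. Let $x\mapsto x^*$ be the transpose about the antidiagonal, so that $(x^*)_{ij}=x_{n+1-j,\,n+1-i}$. This is an anti-involution of the algebra $M_n(\cO_\ell)$, and it preserves $U$, $\theta$, $S_\ell$ and characteristic polynomials. It therefore induces an anti-automorphism of $\mathcal H$, and it is enough to show that this is the identity:
\[
F(g^*)=F(g)\qquad\text{for all }F\in\mathcal H,\ g\in G.
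\]
There is nothing to prove if both sides vanish. By the symmetry between $g$ and $g^*$, we may thus assume that $F(g)\neq0$.

Let $z\in\fn\cap g\fn g^{-1}$. Evaluating $F$ at $(I+z)g=g(I+g^{-1}zg)$ and using \eqref{eq:additive}, we get
\[
\langle f,z\rangle_\ell=\langle f,g^{-1}zg\rangle_\ell=\langle gfg^{-1},z\rangle_\ell .
\]
Hence, by \eqref{eq:perp},
\[
f-gfg^{-1}\in(\fn\cap g\fn g^{-1})^\perp=\fb+g\fb g^{-1}.
\]
In other words, $x=gyg^{-1}$ for some $x,y\in f+\fb=S_\ell$.

The three elements $x$, $y$, $x^*$ of $S_\ell$ have the same characteristic polynomial. By Lemma~\ref{lem:hessenberg}(3), there are $u,v\in U$ with
\[
y=uxu^{-1},\qquad x^*=vxv^{-1}.
\]
Then $gu$ commutes with $x$, so $gu=P(x)$ for a polynomial $P$ by Lemma~\ref{lem:hessenberg}(2). Consequently
\[
u^*g^*=P(x)^*=P(x^*)=vP(x)v^{-1}=vguv^{-1}.
\]
Applying $F$ gives $\theta(u^*)F(g^*)=F(g)\theta(u)$. Since $\theta(u^*)=\theta(u)$, the theorem follows. \qed

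\begin{remark}
The same proof works over any finite commutative ring with an additive character $\varphi$ whose kernel contains no non-zero ideal.
\end{remark}

\section{Existence of Whittaker models}\label{sec:existence}

From now on $\ell\geq2$, and $p\nmid n$ if $\G=\SL_n$. The pairing $\langle\ ,\ \rangle_r$ is then non-degenerate on $\fg(\cO_r)$, because for $p\nmid n$ the algebra $M_n(\cO_r)$ is the orthogonal direct sum of $\mathfrak{sl}_n(\cO_r)$ and the scalars. For $1\leq r\leq m$ we have $\varpi^{2(\ell-r)}=0$ in $\cO_\ell$, so $y\mapsto I+\varpi^{\ell-r}y$ is an isomorphism from $\fg(\cO_r)$ onto $\K^{\ell-r}$. Hence each character of $\K^{\ell-r}$ is $\varphi_x$ for a unique $x\in\fg(\cO_r)$.

Let $(\pi,V)$ be an irreducible representation of $G$, and let $V_x$ be the $\varphi_x$-eigenspace of $\K^{\ell-r}$. Then
\begin{equation}\label{eq:permute}
V=\bigoplus_{x\in\fg(\cO_r)}V_x,\qquad \pi(g)V_x=V_{gxg^{-1}}\quad(g\in G).
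\end{equation}
Put $U^i=U\cap\K^i$, so that $U^0=U$. For $1\leq r\leq\ell$, let
\[
W_r=\{v\in V\mid \pi(u)v=\theta(u)v\text{ for all }u\in U^{\ell-r}\}.
\]
These spaces are $U$-stable, because each $U^i$ is normal in $U$, and $W_\ell\subseteq\cdots\subseteq W_1$. By Frobenius reciprocity, $\dim W_\ell$ is the multiplicity of $\pi$ in $\Ind_U^G(\theta)$. For $r\leq m$, equations \eqref{eq:perp} and \eqref{eq:additive} show that $\varphi_x$ agrees with $\theta$ on $U^{\ell-r}$ exactly when $x-f\in\fb(\cO_r)$. So $S_r\cap\fg(\cO_r)$ is stable under conjugation by $U$, and
\begin{equation}\label{eq:W}
W_r=\bigoplus_{x\in S_r\cap\fg(\cO_r)}V_x\qquad(1\leq r\leq m).
\end{equation}

\begin{lemma}\label{lem:trace}
We have $\dim W_1=[U:U^{\ell-1}]\dim W_\ell$. In particular, if one of the spaces $W_r$ is non-zero, then all of them are.
\end{lemma}

\begin{proof}
By orthogonality of characters,
\[
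\dim W_\ell=\frac1{|U|}\sum_{u\in U}\theta(u)^{-1}\tr\big(\pi(u)|_{W_1}\big).
\]
Each $u\in U^{\ell-1}$ contributes $\dim W_1$ to the sum, so it suffices to show that the trace vanishes for $u\notin U^{\ell-1}$. Write such an element as $u=I+\varpi^iy$, with $0\leq i\leq\ell-2$, $y\in\fn(\cO_\ell)$ and $\bar y\neq0$. By Lemma~\ref{lem:hessenberg}(2),
\[
[x,\bar y]\neq0\qquad\text{for all }x\in S_1 .
\]
If $i=0$, this says that $u$ fixes none of the indices $x$ in the decomposition \eqref{eq:W} of $W_1$. The trace is then zero by \eqref{eq:permute}.

If $i\geq1$, then $u$ preserves each summand $V_x$ of $W_1$, and we show that its trace on $V_x$ is zero. As $[x,\bar y]$ is a non-zero element of $\fg(\kk)$, there is $\bar z\in\fg(\kk)$ with
\[
\lambda:=\langle x,[\bar y,\bar z]\rangle_1=\langle[x,\bar y],\bar z\rangle_1\neq1.
\]
Put $j=\ell-1-i\geq1$, and choose a lift $z$ of $\bar z$ such that $g=I+\varpi^jz$ lies in $G$. (For $\SL_n$, any lift gives $\det g\equiv1\bmod\varpi^{j+1}$, and we divide the first column of $g$ by $\det g$.) Both $u$ and $g$ lie in $\K^1$, so they preserve $V_x$. Since $ug-gu=\varpi^{\ell-1}[y,z]$ and $gu\equiv I\bmod\varpi$, we have
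\[
ug=(I+\varpi^{\ell-1}[y,z])\,gu.
\]
The first factor on the right acts on $V_x$ by $\lambda$. Thus $\pi(u)=\lambda\,\pi(g)\pi(u)\pi(g)^{-1}$ on $V_x$, which forces the trace to vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
For each $1\leq r\leq m$, Lemma~\ref{lem:trace} and \eqref{eq:W} give
\begin{equation}\label{eq:criterion}
\pi\text{ admits a $\theta$-Whittaker model}\iff V_x\neq0\text{ for some }x\in S_r\cap\fg(\cO_r).
\end{equation}

For (1), take $r=1$. The elements of $S_1$ are regular by Lemma~\ref{lem:hessenberg}(1), so a representation with a Whittaker model is regular. Conversely, let $V_x\neq0$ with $x\in\fg(\kk)$ regular, and choose $h\in\GL_n(\kk)$ such that $hxh^{-1}$ is a companion matrix. Then $\bar dh$ conjugates $x$ into $S_1$. Since $G$ maps onto $\G(\kk)$, it follows from \eqref{eq:permute} and \eqref{eq:criterion} that $\pi$ admits a $\theta$-Whittaker model whenever $\bar dh\in\G(\kk)$. For $\GL_n$ this holds for every $\theta$. For $\SL_n$ it holds if we choose $a_1=\cdots=a_{n-2}=1$ and $\bar a_{n-1}=(\det h)^{-1}$.

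For (2), take $r=m$ and $\theta=\theta_a$. By Lemma~\ref{lem:hessenberg}(3) and \eqref{eq:permute}, the right side of \eqref{eq:criterion} holds if and only if $V_x\neq0$ for some $x\in\fg(\cO_m)$ that agrees with $f$ outside the last column. This is the definition of an $a$-regular representation. \qed

\section{Dimensions, and restriction to $\SL_n(\cO_\ell)$}\label{sec:consequences}

\subsection{Proof of Corollary~\ref{cor:consequences}}
By Theorems~\ref{thm:uniqueness} and~\ref{thm:existence}, we can choose $\theta$ so that $\dim W_\ell=1$. We use Clifford's theorem: the restriction of an irreducible representation to a normal subgroup consists of one orbit of irreducible representations, all with the same multiplicity.

For (1), let $\Omega$ be the $\G(\kk)$-orbit of $x$, so that $\dim\pi=|\Omega|\dim V_x$. The set $\Omega\cap S_1$ is non-empty by \eqref{eq:criterion}. By Lemma~\ref{lem:hessenberg}(3) it is a single $\bU(\kk)$-orbit, and by Lemma~\ref{lem:hessenberg}(2) the stabilizers are trivial. Hence \eqref{eq:W} and Lemma~\ref{lem:trace} give
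\[
q^{\binom n2}\dim V_x=\dim W_1=[U:U^{\ell-1}]=q^{\binom n2(\ell-1)},
\]
and (1) follows.

For (2), the constituents of $\pi|_{\SL_n(\cO_\ell)}$ have a common multiplicity. Since $U\subseteq\SL_n(\cO_\ell)$, this multiplicity divides $\dim W_\ell=1$. \qed

\subsection{Example: $\GL_2$}
A regular conjugacy class in $M_2(\kk)$ has $q(q-1)$, $q^2-1$ or $q(q+1)$ elements, according as its characteristic polynomial has $0$, $1$ or $2$ distinct roots in $\kk$. The regular representations of $\GL_2(\cO_\ell)$ therefore have dimensions $q^{\ell-1}(q-1)$, $q^{\ell-2}(q^2-1)$ and $q^{\ell-1}(q+1)$, in agreement with \cite[Table~1]{PS}.

\end{document}
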